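\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm, right=3cm, bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\MB}{\mathcal{M}_{\rm B}}
\newcommand{\Sto}{\mathbb{S}{\rm to}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\git}{/\!\!/}

\title[Geometry of Betti Moduli Spaces]{The Geometry of Moduli Spaces of Filtered Stokes $G$-local Systems}
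\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The main theorem of a paper of Huang and Sun asserts that filtered Stokes $G$-local systems on a punctured curve have a quasi-projective moduli space. We describe this space for every connected reductive group, all irregular types and all real weights. It is projective over the wild character variety, it is normal with rational singularities, and its components are unirational. On every curve other than the affine line we decide when it is nonempty, prove that it is then irreducible, and compute its dimension. The exception is necessary: on the affine line there are wild character varieties for ${\rm SO}_{8r+2}$ with at least $2^r$ connected components, although the formal monodromy is not fixed. On that curve we give a combinatorial criterion for nonemptiness and, for regular weights, a parametrization of the components.
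\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
On a punctured curve, the Betti side of the nonabelian Hodge correspondence consists of local systems with weighted filtrations at the punctures. For regular singularities this goes back to Simpson \cite{Sim90}. For irregular singularities the analytic theory is due to Biquard--Boalch \cite{BB04}, and local systems have to be replaced by Stokes local systems. If all weights vanish, the moduli spaces are the wild character varieties, constructed for any connected reductive group $G$ by Boalch \cite{Boa14} and Boalch--Yamakawa \cite{BY15}. Nonzero weights change the stability condition; see \cite[Remark A.5]{Boa14} and \cite{HS22}. Huang--Sun studied the resulting moduli problem in the tame case \cite{HS23} and then in general \cite{HS24}. Their main theorem \cite[Theorem 1.1]{HS24} asserts that, for rational weights, the moduli space exists as a quasi-projective variety.

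This leaves open whether the variety is empty, what its dimension and singularities are, and how many components it has. Several related results are known. For ${\rm GL}_n$ and regular singularities, Shu \cite{Shu26} proved that the moduli spaces of filtered local systems with graded monodromy in given class closures are irreducible and normal when nonempty. For general $G$, Kamgarpour--Nam--Pusk\'as \cite{KNP22} counted the components of tame character varieties with regular monodromy. In the wild case, Goncharov--Kontsevich \cite[Theorem 11.27]{GK21} constructed cluster Poisson structures, and hence torus charts, on stacks of Stokes data with full flags. They treat groups with connected center and all curves except the affine line. Kamgarpour--Whitbread \cite[\S2]{KW26} expressed the existence of connections on $\mathbb{G}_m$ with one irregular singularity of toral type in terms of products of Bruhat cells.

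Here we take up these questions for the moduli space of Huang--Sun, with no restriction on the group, the irregular types or the weights. One would like this space to be always irreducible and normal. We prove that it is always normal, and that irreducibility can fail on exactly one curve.

\subsection{Main result}
Let $G$ be a connected complex reductive group with maximal torus $T$, Weyl group $W$ and $N$ positive roots. Let $X$ be a compact Riemann surface of genus $g$, let $\bD\subseteq X$ consist of $n\geq1$ points, and put $X_{\bD}=X\setminus\bD$. At each $x\in\bD$ we fix an irregular type $Q_x$, possibly ramified, and a real weight $\theta_x$. We always assume that the weights have \emph{degree zero}, that is, $\sum_x\langle\theta_x,\chi\rangle=0$ for all characters $\chi$ of $G$. They are \emph{regular} if, for each $x$, no root vanishes on both $Q_x$ and $\theta_x$. We write $\Irr(Q_x)$ for the sum of the pole orders of $\alpha(Q_x)$ over all roots $\alpha$.

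Let $\MB(\bth)=\MB(X_{\bD},G,\bQ,\bth)$ be the moduli space of $R$-semistable $\bth$-filtered Stokes $G$-local systems with irregular type $\bQ$. Thus $\MB(\boldsymbol{0})$ is the wild character variety. The filtrations are part of the objects. Remark \ref{rem_compare} compares this with \cite{HS24}, on whose results we do not rely.

\begin{thm}[Theorems \ref{thm_moduli} and \ref{thm_rational}]
The moduli space $\MB(\bth)$ exists, is projective over $\MB(\boldsymbol{0})$, and is normal with rational singularities. Each of its components is unirational. For regular weights, each component containing a stable point is rational.
\end{thm}

If $X_{\bD}=\mathbb{G}_m$, let $G_{\rm t}$ be the product of the almost simple factors of $G$ in which both irregular types have zero component. For every other curve put $G_{\rm t}=1$.

\begin{thm}[Theorem \ref{thm_irreducible}]
Suppose that $X_{\bD}\neq\mathbb{A}^1$. Then $\MB(\bth)$ is nonempty, except when $X_{\bD}=\mathbb{G}_m$ and the components of $\theta_0$ and $-\theta_\infty$ in $G_{\rm t}$ are not $W$-conjugate. When nonempty, it is irreducible of dimension
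\[
(2g-2+n)\dim G+\sum_{x\in\bD}\Irr(Q_x)+\dim Z(G)+\operatorname{rk}G_{\rm t}.
\]
\end{thm}

An irregular type determines a word $\beta$ in the simple reflections. This word has finitely many \emph{closed walks} $p$ (\S\ref{subsect_global}), and each of them defines a space $V(p)$ spanned by coroots (\S\ref{subsect_criterion}).

\begin{thm}[Theorems \ref{thm_line} and \ref{thm_example}]
Let $X_{\bD}=\mathbb{A}^1$.
\begin{enumerate}
\item $\MB(\theta)$ is nonempty if and only if $\theta\in V(p)$ for some closed walk $p$.
\item If $\theta$ is regular, the connected components of $\MB(\theta)$ are in bijection with the closed walks $p$ that have exactly $N$ ascents and satisfy $\theta\in V(p)$.
\item For each $r\geq1$ there is an irregular type for ${\rm SO}_{8r+2}(\mathbb{C})$ whose wild character variety has at least $2^r$ connected components.
\end{enumerate}
\end{thm}

For nonregular weights on $\mathbb{A}^1$ we do not obtain the number of components. Our last result concerns the spaces with prescribed formal monodromy, which are the ones occurring in the nonabelian Hodge correspondence.

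\begin{thm}[Theorem \ref{thm_fibers}]
Let $G$ be semisimple and simply connected, let $\bth$ be regular, and let $2g-2+n\geq1$. If $2g-2+n=1$, assume that $G$ has no factor ${\rm SL}_2$. Then the map on $\MB(\bth)$ that records the Levi factors of the formal monodromies is faithfully flat, and all its fibers are irreducible and normal.
\end{thm}

In \S\ref{sect_reps} we set up the moduli problem, and in \S\ref{sect_moduli} we construct the moduli space. In \S\ref{sect_irr} we cut the curve into a polygon and reduce irreducibility to an estimate for closed chains of flags. The affine line is treated in \S\ref{sect_line}, and prescribed formal monodromy in \S\ref{sect_nahc}.

\section{Filtered Stokes $G$-representations}\label{sect_reps}

In \S\ref{subsect_Stokes} we recall the variety of Stokes $G$-representations and prove a transversality lemma. In \S\ref{subsect_filt} we add filtrations and define stability.

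\subsection{Stokes $G$-representations}\label{subsect_Stokes}
Fix a Borel subgroup $B\supseteq T$ with unipotent radical $U$. Write $U_\alpha$ for the root subgroups, $|v|$ for the length of $v\in W$, $w_0$ for the longest element, and $\mathfrak{t}_{\mathbb{R}}={\rm Hom}(\mathbb{G}_m,T)\otimes\mathbb{R}$. Choose a nondegenerate invariant symmetric form $(\cdot,\cdot)$ on $\mathfrak{g}$ which is rational and positive definite on the cocharacters of $T$. For a real cocharacter $\lambda$ of a reductive group $H$, let $P_H(\lambda)$ be the parabolic subgroup on whose Lie algebra $\lambda$ has nonnegative weights.

An \emph{irregular type} is an element $Q\in z^{-1/r}\mathfrak{t}[z^{-1/r}]$ for which the set of formal monodromies
\[
H(\partial)=\{h\in G \mid \Ad_hQ(z)=Q(e^{2\pi i}z)\}
\]
is nonempty. Let $T_Q\subseteq T$ be the smallest torus whose Lie algebra contains the coefficients of $Q$. Its centralizer $H$ is a Levi subgroup, and $H(\partial)$ is a coset of $H$ in its normalizer.

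We regard $Q$ as a function on the universal cover, with $\varphi=\arg z\in\mathbb{R}$. If $\alpha(Q)$ has leading term $cz^{-\nu_\alpha}$, we call $\nu_\alpha$ the \emph{level} of the root $\alpha$. The roots of $H$ have level $0$. For $\nu_\alpha>0$, the set where ${\rm Re}(ce^{-i\nu_\alpha\varphi})<0$ is a union of open intervals of length $\pi/\nu_\alpha$, the \emph{decay intervals} of $\alpha$. The Stokes group $\Sto_d$ is the product of the $U_\alpha$ such that $\alpha$ has a decay interval with midpoint $d$. It is a unipotent group normalized by $H$, and $h\Sto_dh^{-1}=\Sto_{d+2\pi}$ for $h\in H(\partial)$.

Let $(d_j)_{j\in\mathbb{Z}}$ be the increasing list of all endpoints and midpoints of decay intervals, and define $k$ by $d_{j+k}=d_j+2\pi$. If $H=G$, the list is empty and $k=0$. Put
\[
\Sto(Q)=\prod_{j=1}^k\Sto_{d_j},\qquad m(S,h)=S_1\cdots S_kh\quad\text{for }S\in\Sto(Q),\ h\in H(\partial).
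\]
Counting midpoints in $r$ consecutive periods gives $\dim\Sto(Q)=\sum_\alpha\nu_\alpha=\Irr(Q)$.

We attach a subscript $x$ to the objects defined by $Q_x$, and set
\[
E=2g+n-1,\qquad \ell=\sum_x\Irr(Q_x),\qquad \delta=E\dim G+\ell .
\]
Let
\[
\mathcal{Y}=G^{2g}\times\prod_{x}\big(G\times\Sto(Q_x)\times H_x(\partial)\big),\qquad \Gamma=G\times\prod_xH_x .
\]
An element $(k_0,(k_x))\in\Gamma$ acts on a point $(a_i,b_i,c_x,S_x,h_x)$ of $\mathcal{Y}$ by conjugating $a_i,b_i$ by $k_0$, conjugating $S_x,h_x$ by $k_x$, and replacing $c_x$ by $k_xc_xk_0^{-1}$. The variety of \emph{Stokes $G$-representations} is
\[
\mathcal{R}=\mu_G^{-1}(1),\qquad \mu_G=\prod_i[a_i,b_i]\prod_xc_x^{-1}m(S_x,h_x)c_x .
\]
Its $\Gamma$-orbits are the isomorphism classes of Stokes $G$-local systems, and $\mathcal{R}\git\Gamma$ is the wild character variety \cite{Boa14,BY15}. Our $S_x$, $h_x$ and $\mu_G$ are the inverses of those used there.

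By \cite[Theorem 1 and \S6]{BY15}, the fusion product $\mathcal{Y}$ is a twisted quasi-Hamiltonian $\Gamma$-space with moment map $\mu=(\mu_G,(h_x^{-1}))$. We only need that $\mu$ is equivariant and that there is a $2$-form $\omega$ with
\[
\omega(v_\xi,\cdot)=\tfrac12(\mu^{-1}d\mu+d\mu\,\mu^{-1},\xi),\qquad \ker\omega\cap\ker d\mu=0,
\]
where $v_\xi$ is the vector field of $\xi\in\Lie\Gamma$.

\begin{lem}\label{lem_trans}
Let $\rho\in\mathcal{R}$ have stabilizer $\Gamma_\rho$, and let $A_x\subseteq H_x$ be closed subgroups normalized by the $h_x$. Put $\mathcal{N}=\{1\}\times\prod_x(h_xA_x)^{-1}$ and
\[
c=\dim\Big(\Lie\Gamma_\rho\cap\big(\mathfrak{g}\times\textstyle\prod_x\mathfrak{a}_x^\perp\big)\Big),
\]
where $\mathfrak{a}_x^\perp\subseteq\mathfrak{h}_x$ is the orthogonal of $\Lie A_x$. Then the map induced by $d\mu$ from $T_\rho\mathcal{Y}$ to the normal space of $\mathcal{N}$ has corank at most $c$. In particular
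\[
\delta+\sum_x\dim A_x\leq\dim_\rho\mu^{-1}(\mathcal{N})\leq\delta+\sum_x\dim A_x+c,
\]
and $\mu^{-1}(\mathcal{N})$ is smooth at $\rho$ if $c=0$.
\end{lem}

\begin{proof}
The dual of the cokernel consists of the $\xi\in\mathfrak{g}\times\prod\mathfrak{a}_x^\perp$ orthogonal to the image of $\mu^{-1}d\mu$. By equivariance this image contains that of $1-\Ad_{\mu(\rho)}^{-1}$, so $\Ad_{\mu(\rho)}\xi=\xi$. Hence $d\mu(v_\xi)=0$ and $\omega(v_\xi,\cdot)=(\mu^{-1}d\mu,\xi)=0$ at $\rho$. Therefore $v_\xi(\rho)=0$. The remaining assertions follow from $\dim\mathcal{Y}-\operatorname{codim}\mathcal{N}=\delta+\sum\dim A_x$.
\end{proof}

For $A_x=H_x$ we recover that $\mathcal{R}$ is smooth of pure dimension $\delta+\sum\dim H_x$, or empty.

\subsection{Filtrations and Stability}\label{subsect_filt}
A \emph{filtration} of $H$ is a real cocharacter $\vartheta$ of $H$ taken up to conjugation by $P_H(\vartheta)$. Every maximal torus of $P_H(\vartheta)$ carries exactly one representative. The set $H(\partial)$ acts on filtrations by conjugation.

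A \emph{weight} at $x$ is an element $\theta_x\in\mathfrak{t}_{\mathbb{R}}$ whose $H_x$-conjugacy class is preserved by $H_x(\partial)$. This condition is automatic for unramified $Q_x$, and without it no filtration of type $\theta_x$ is invariant under a formal monodromy. Put $P_x=P_{H_x}(\theta_x)$, so that the filtrations of type $\theta_x$ form the variety $H_x/P_x$.

Choose a Borel subgroup $B_{H_x}$ of $H_x$ with $T\subseteq B_{H_x}\subseteq P_x$. The elements of $H_x(\partial)$ normalizing $B_{H_x}$ form a coset $\dot w_xB_{H_x}$, where $\dot w_x$ represents an element $w_x\in W$. As $\theta_x$ is dominant for $B_{H_x}$, we have $w_x\theta_x=\theta_x$. The elements of $H_x(\partial)$ fixing the filtration $[\theta_x]$ are those of $\dot w_xP_x$. The weights are regular exactly when $P_x=B_{H_x}$ for all $x$.

\begin{defn}
A \emph{$\bth$-filtered Stokes $G$-representation} is a pair $(\rho,F)$, where $\rho\in\mathcal{R}$ and $F=(F_x)$ consists of filtrations $F_x\in H_x/P_x$ fixed by $h_x$. These pairs form a closed subscheme $\mathcal{R}_{\bth}\subseteq\mathcal{R}\times\prod H_x/P_x$. Its $\Gamma$-orbits are the isomorphism classes of \emph{$\bth$-filtered Stokes $G$-local systems}.
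\end{defn}

A parabolic subgroup $P\subseteq G$ is \emph{compatible} with $\rho$ if it contains all $a_i,b_i$, and each $c_xPc_x^{-1}$ contains $h_x$, the components of $S_x$, and the torus $T_{Q_x}$. If $G$ is the only compatible subgroup, $\rho$ is \emph{irreducible}. For compatible $P$, the group $c_xPc_x^{-1}\cap H_x$ is parabolic in $H_x$, so it shares a maximal torus with the stabilizer of $F_x$. Let $\vartheta_x$ represent $F_x$ in such a torus. For a character $\chi$ of $P$ put
\[
\deg(P,\chi)=\sum_x\langle c_x^{-1}\vartheta_xc_x,\chi\rangle .
\]
This is well defined, because two such tori are conjugate in the intersection of the two parabolic subgroups.

\begin{defn}\label{defn_stab}
The pair $(\rho,F)$ is \emph{$R$-semistable} (resp.\ \emph{$R$-stable}) if $\deg(P,\chi)\leq0$ (resp.\ $<0$) for every compatible $P$ and every nontrivial dominant character $\chi$ of $P$ that is trivial on $Z(G)$. A compatible $P$ is \emph{admissible} if all its characters have degree zero. Two $R$-semistable pairs are \emph{$S$-equivalent} if they become isomorphic after projection to Levi factors of admissible parabolic subgroups.
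\end{defn}

From now on we omit the prefix $R$.

\begin{rem}\label{rem_compare}
Definition \ref{defn_stab} is the Ramanathan condition of \cite[\S3.1]{HS24}, written with dominant characters. Our parameter space differs from the one used there in two respects. First, we keep the filtrations, on which the degree depends, whereas \cite{HS24} only asks that the formal monodromy be conjugate into a parabolic subgroup. Second, we keep the $c_x$, which are eliminated in \cite[\S2.3]{HS24}. They carry information. For $G={\rm SL}_2$ and nonzero unramified irregular types at both ends of $\mathbb{G}_m$, the points with $S_x=1$ and $h_x=1$ give a family of isomorphism classes indexed by $T\backslash G/T$, and these all coincide once the $c_x$ are eliminated.
\end{rem}

\section{The Moduli Space and Its Singularities}\label{sect_moduli}

In \S\ref{subsect_ops} we describe the limits of a Stokes representation under one-parameter subgroups. In \S\ref{subsect_quot} we form the quotient and show that the semistable locus is smooth. The quotient construction is the usual one for parabolic objects; compare \cite{Shu26} in the tame case.

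\subsection{One-parameter Subgroups}\label{subsect_ops}

\begin{lem}\label{lem_limit}
Let $\lambda=(\lambda_0,(\lambda_x))$ be a cocharacter of $\Gamma$ and let $\rho\in\mathcal{R}$. The limit $\lim_{t\to0}\lambda(t)\rho$ exists if and only if $P_G(\lambda_0)$ is compatible with $\rho$ and each $c_x^{-1}\lambda_xc_x$ is $P_G(\lambda_0)$-conjugate to $\lambda_0$. Every $\lambda_0$ for which $P_G(\lambda_0)$ is compatible occurs in this way.
\end{lem}

\begin{proof}
If $\lambda_x(t)c_x\lambda_0(t)^{-1}$ has a limit $c'$, then $c'^{-1}\lambda_xc'=\lambda_0$ and $c'^{-1}c_x\in P_G(\lambda_0)$. This is the conjugacy condition, and the converse is immediate. Under that condition $c_xP_G(\lambda_0)c_x^{-1}=P_G(\lambda_x)$. This group contains $T_{Q_x}$, which commutes with $\lambda_x$. So the other coordinates have limits exactly when $P_G(\lambda_0)$ is compatible.

For the last assertion, take a maximal torus of $c_xP_G(\lambda_0)c_x^{-1}$ containing $T_{Q_x}$. It lies in $H_x$, and we let $\lambda_x$ be the representative of the filtration $[c_x\lambda_0c_x^{-1}]$ in it.
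\end{proof}

The limit is the projection to the Levi factor $Z_G(\lambda_0)$ that is meant in Definition \ref{defn_stab}.

\subsection{Moduli Space}\label{subsect_quot}

\begin{thm}\label{thm_moduli}
The semistable locus $\mathcal{R}^{ss}_{\bth}$ is open in $\mathcal{R}_{\bth}$, and it is smooth of pure dimension $\delta+\sum\dim H_x$, or empty. It has a good quotient $\MB(\bth)$ by $\Gamma$, whose points are the $S$-equivalence classes. The isomorphism classes of stable objects form an open subset. The variety $\MB(\bth)$ is projective over $\MB(\boldsymbol{0})=\mathcal{R}\git\Gamma$, and it is normal with rational singularities.
\end{thm}

\begin{proof}
Conjugate a compatible $P$ so that it contains $B$. Its degrees then have the form $\sum\langle\theta_x,v_x\chi\rangle$, with $v_x\in W$ determined by $\rho$, $P$ and the points $F_x\in H_x/P_x$. Definition \ref{defn_stab} can be tested with $\chi$ a fundamental weight. So this definition and the groups $P_x$ depend only on the signs of finitely many rational linear forms in $\bth$. The equations $w_x\theta_x=\theta_x$ and the degree zero condition are rational too. We may therefore assume that $\bth$ is rational.

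After scaling, the characters $(\theta_x,\cdot)$ of $P_x$ define an ample $\Gamma$-linearized line bundle on $\mathcal{R}_{\bth}$, a scheme which is projective over the affine variety $\mathcal{R}$. By the degree zero condition, the diagonal subgroup $Z(G)\subseteq\Gamma$ acts trivially on a power of this bundle. We apply the relative Hilbert--Mumford criterion \cite{GHH15} to $\Gamma/Z(G)$. It says that a point is GIT semistable (resp.\ stable) if and only if its Mumford weight is nonnegative (resp.\ positive) for every nontrivial cocharacter under which it has a limit. Moreover, the GIT quotient is projective over $\mathcal{R}\git\Gamma$.

The Mumford weight of $F_x$ for $\lambda_x$ is $-(\vartheta_x,\lambda'_x)$, where $\vartheta_x$ and $\lambda_x'$ represent $F_x$ and $[\lambda_x]$ in a common maximal torus. In the situation of Lemma \ref{lem_limit} the total weight is therefore
\[
-\deg\big(P_G(\lambda_0),(\lambda_0,\cdot)\big).
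\]
Up to scaling, the dominant characters of $P$ are the $(\lambda_0,\cdot)$ with $P_G(\lambda_0)\supseteq P$. Hence GIT (semi)stability agrees with Definition \ref{defn_stab}. Two semistable points have the same image if and only if they have conjugate limits under cocharacters of weight zero; this is the Hilbert--Mumford theorem in an invariant affine chart, as in \cite[Proposition 2.6]{King94}. Modulo characters of $G$, the character $(\lambda_0,\cdot)$ is a strictly positive combination of the fundamental weights of $P_G(\lambda_0)$. So at a semistable point the weight is zero exactly when $P_G(\lambda_0)$ is admissible. This identifies the points of the quotient.

Let $\Sigma\subseteq\mathcal{R}^{ss}_{\bth}$ be the set of $(\rho,F)$ with
\[
\Lie\Gamma_\rho\cap\big(\mathfrak{g}\times\textstyle\prod_x\Lie U_{F_x}\big)\neq0,
\]
where $U_{F_x}$ is the unipotent radical of the stabilizer of $F_x$. This set is closed and invariant. If it were nonempty, it would contain a point with closed orbit in $\mathcal{R}^{ss}_{\bth}$. The stabilizer $K$ of such a point is reductive by Matsushima's theorem. It embeds in $\prod H_x$, since $k_0=c_x^{-1}k_xc_x$ on $K$. So $K\cap(G\times\prod U_{F_x})$ is a normal unipotent subgroup of $K$, and is trivial. This contradiction shows that
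\begin{equation}\label{eq_Sigma}
\Sigma=\emptyset .
\end{equation}
Now $\mathcal{R}_{\bth}$ is a homogeneous bundle over $\prod H_x/P_x$ with fiber $\{\rho\in\mathcal{R}\mid h_x\in\dot w_xP_x\}$. Lemma \ref{lem_trans} with $A_x=P_x$ shows that $\mathcal{R}^{ss}_{\bth}$ is smooth of the stated dimension. A good quotient of a smooth variety is normal, and it has rational singularities by Boutot's theorem \cite{Bou87}.
\end{proof}

\section{Irreducibility and Rationality}\label{sect_irr}

In \S\ref{subsect_local} we rewrite the data at one puncture as a chain of flags. In \S\ref{subsect_global} we decompose the global space into cells. The consequences for the moduli space are drawn in \S\ref{subsect_conseq}.

\subsection{Local Description}\label{subsect_local}
Let $\pos(f,f')\in W$ be the relative position of two flags $f,f'\in G/B$. For a word $\gamma=(s_1,\dots,s_L)$ in the simple reflections, of length $|\gamma|=L$, a \emph{chain of type $\gamma$} is a sequence of flags $(f_0,\dots,f_L)$ with $\pos(f_{i-1},f_i)=s_i$. The chains form an irreducible variety $\Ch(\gamma)$ of dimension $N+L$. If $\gamma$ is a reduced word for $v$, a chain is the same as a pair of flags in position $v$. For any $\gamma$, the position of the ends of a general chain is the \emph{Demazure product} of $\gamma$, the largest product of a subword in the Bruhat order.

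Let $\alpha_i$ be the simple root of $s_i$, and let $\dot s_i$ be the standard representative coming from ${\rm SL}_2$. A chain with $f_0=B$ can be written uniquely as
\begin{equation}\label{eq_coord}
f_i=y_iB,\qquad y_i=u_1\dot s_1\cdots u_i\dot s_i,\qquad u_i\in U_{\alpha_i}.
\end{equation}
We put $Y(\gamma)=\{(m,f)\in G\times\Ch(\gamma)\mid f_L=mf_0\}$.

Fix a puncture and drop the subscript $x$. For $\varphi\in(d_j,d_{j+1})$, the roots having $\varphi$ in a decay interval, together with the roots of $B_H$, form a positive system. Let $B_j$ be the corresponding Borel subgroup. Then $B_{j+k}=\dot wB_j\dot w^{-1}$, and $\Sto_{d_j}$ lies in the unipotent radicals of $B_{j-1}$ and $B_j$. Moving $(Q,\theta)$ by an element of $W$, we assume from now on that $B_0=B$.

Write $B_j=v_jBv_j^{-1}$ with $v_j\in W$. Let $\beta$ be the concatenation of reduced words for $v_{j-1}^{-1}v_j$, $1\leq j\leq k$. Its product is $w$, and we take for $\dot v_j$ and $\dot w$ the corresponding products of the $\dot s_i$. The length of $v_{j-1}^{-1}v_j$ is the number of roots with a decay interval beginning at $d_j$. So $|\beta|$ and $\dim\Sto(Q)$ both count the orbits of $(\alpha,I)\mapsto(w\alpha,I+2\pi)$ on pairs of a root and one of its decay intervals. Hence $|\beta|=\Irr(Q)$.

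Let $(S,h)\in\Sto(Q)\times\dot wB_H$ and put $g_j=S_1\cdots S_j$. Consecutive flags in the sequence $g_j\dot v_jB$ have position $v_{j-1}^{-1}v_j$, and the last flag is $m(S,h)B$. These flags define a chain of type $\beta$. Together with $m(S,h)$, this gives a $G$-equivariant morphism
\[
\Psi:G\times^{B_H}\big(\Sto(Q)\times\dot wB_H\big)\longrightarrow Y(\beta).
\]

The next statement is an algebraic form of the equivalence between Stokes cocycles and Stokes filtrations \cite{Lod94,Boa21}; see \cite{GK21,BBMY22,HJ24} for the description by braids. We prove it in the form we need. The use of the Ax--Grothendieck theorem is borrowed from He--Lusztig \cite{HL12}.

\begin{prop}\label{prop_chain}
The morphism $\Psi$ is an isomorphism.
\end{prop}

\begin{proof}
This is clear if $H=G$. Otherwise, both sides are homogeneous bundles over $G/B$, and both fibers over the point $B$ are isomorphic as varieties to $\mathbb{A}^{|\beta|}\times B$. An injective endomorphism of a smooth complex variety is an automorphism, by the Ax--Grothendieck theorem and Zariski's main theorem. So it is enough to prove injectivity on this fiber.

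Suppose that $b\in B$ carries $\Psi(1,S,h)$ to $\Psi(1,S',h')$. Define $S_j$ and $g_j$ for all $j\in\mathbb{Z}$ by $S_{j+k}=hS_jh^{-1}$ and $g_j=g_{j-1}S_j$, and similarly with primes. Then $g_{j+k}=m(S,h)g_jh^{-1}$. It follows that $b_j:=g_j'^{-1}bg_j$ lies in $B_j$ for all $j\in\mathbb{Z}$, and
\begin{equation}\label{eq_cocycle}
S'_jb_j=b_{j-1}S_j .
\end{equation}
We claim that any sequence $b_j\in B_j$ satisfying \eqref{eq_cocycle}, for some $S_j,S_j'\in\Sto_{d_j}$, lies in $H$. We use induction on $\dim G$, keeping the list $(d_j)$ fixed.

If $H\neq G$, let $\nu$ be the largest level, and let $L\subsetneq G$ be the Levi subgroup whose roots have level less than $\nu$. For $\psi\in(d_i,d_{i+1})$, the group $P_\psi=LB_i$ is parabolic with Levi factor $L$. It contains $\Sto_d$ whenever $|d-\psi|<\pi/2\nu$. Given $j$, choose $\varphi\in(d_j,d_{j+1})$ such that $\psi_\pm=\varphi\pm\pi/2\nu$ are not in the list. If $\psi_+\in(d_i,d_{i+1})$, then $P_{\psi_+}$ contains $b_i$ and the Stokes groups at $d_{j+1},\dots,d_i$. By \eqref{eq_cocycle} it contains $b_j$. In the same way $b_j\in P_{\psi_-}$. These two parabolic subgroups are opposite, so $b_j\in L$. Now apply the projection $P_\psi\to L$, with $\psi$ close to $d_j$, to \eqref{eq_cocycle}. This gives the same relation with elements of $\Sto_{d_j}\cap L$, which is the Stokes group for $L$. The claim follows by induction.

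Since $H$ normalizes $\Sto_d$ and meets it trivially, \eqref{eq_cocycle} now gives $b_j=b_{j-1}$. So $b\in B\cap H=B_H$ and $(S',h')=b(S,h)b^{-1}$.
\end{proof}

Put $T_w=T/(1-w)T$. For $h=\dot w\tau u$, with $\tau\in T$ and $u\in U\cap H$, define $\kappa(h)=[\tau]\in T_w$. This is invariant under conjugation by $B_H$, so it gives a $G$-invariant map $\kappa:Y(\beta)\to T_w$.

\begin{lem}\label{lem_local}
\begin{enumerate}
\item If $(m,f)\in Y(\beta)$ has $f_0=B$ and $m\in y_{|\beta|}\tau U$ in the coordinates \eqref{eq_coord}, then $\kappa(m,f)=[\tau]$.
\item The projection $Y(\beta)\to G$ is dominant.
\item Let $G$ be almost simple and $Q\neq0$. Then the groups $\Sto_d$, $d\in\mathbb{R}$, generate $G$, and every simple reflection occurs in $\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) An element of $B$ with $T$-component $t$ replaces $\tau$ by $w^{-1}(t)\tau t^{-1}$. So we may assume that $(m,f)=\Psi(1,S,h)$. We have $\dot v_{j-1}^{-1}S_j\dot v_{j-1}\in U$ and $U\dot s_i\subseteq U_{\alpha_i}\dot s_iU$. Induction on $j$ gives $g_k\dot w\in y_{|\beta|}U$, and we conclude from $m=g_kh$.

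(2) The image is stable under conjugation and contains $BvB$, where $v$ is the Demazure product. So its closure contains $B$, and hence $G$.

(3) The Stokes groups generate the same subgroup as the $U_\alpha$ with $\alpha(Q)\neq0$. This subgroup is normalized by $H$, so it is normal in $G$ and equals $G$. If a simple reflection were missing from $\beta$, a proper parabolic subgroup would contain $\dot w$ and $B_0,\dots,B_k$. It would then contain every $B_j$, and so every Stokes group.
\end{proof}

\subsection{Global Description}\label{subsect_global}
Let $\mathcal{R}^\flat=\{\rho\in\mathcal{R}\mid h_x\in\dot w_xB_{H_x}\text{ for all }x\}$, embedded in $\mathcal{R}_{\bth}$ by $F_x=[\theta_x]$. Every automorphism of a connected linear algebraic group preserves a Borel subgroup \cite[Theorem 7.2]{Ste68}. So every element of $\dot w_xP_x$ is $P_x$-conjugate into $\dot w_xB_{H_x}$, and
\begin{equation}\label{eq_sweep}
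\mathcal{R}_{\bth}=\Gamma\cdot\mathcal{R}^\flat .
\end{equation}
By Proposition \ref{prop_chain}, $\mathcal{R}^\flat$ is a principal $\prod B_{H_x}$-bundle over
\[
\mathcal{Z}=\Big\{(a_i,b_i,(m_x,f_x))\in G^{2g}\times\prod_xY(\beta_x)\ \Big|\ \prod_i[a_i,b_i]\prod_xm_x=1\Big\}.
\]
Counting equations, every irreducible component of $\mathcal{Z}$ has dimension at least $\delta$.

Consider the real blow-up of $X$ along $\bD$, with one marked point on each boundary circle. A point of $\mathcal{Z}$ is a $G$-local system on this surface, framed at an interior point, with a flag at each marked point and a chain of type $\beta_x$ running from that flag around the circle back to it. Cut the surface into a polygon along $E$ arcs ending at marked points. The polygon has one side for each puncture and two for each arc, and the framing trivializes the local system on it. So a point of $\mathcal{Z}$ consists of
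\begin{itemize}
\item a flag at each vertex of the polygon;
\item for each $x$, a chain of type $\beta_x$ joining the flags at the ends of its side;
\item for each arc, an element of $G$ carrying the pair of flags on one of its sides to the pair on the other.
\end{itemize}

For $\boldsymbol{v}=(v_e)\in W^E$, let $\mathcal{Z}_{\boldsymbol{v}}$ be the locus where the pair of flags on the arc $e$ has position $v_e$, for all $e$. Choose reduced words for the $v_e$. Reading around the polygon gives a word $\gamma_{\boldsymbol{v}}$, which is a concatenation of the $\beta_x$ and of reduced words for all $v_e$ and $v_e^{-1}$. Let $C(\gamma)\subseteq\Ch(\gamma)$ be the variety of \emph{closed} chains, those whose two ends agree. Forgetting the gluing elements gives a Zariski locally trivial bundle
\begin{equation}\label{eq_bundle}
\mathcal{Z}_{\boldsymbol{v}}\longrightarrow C(\gamma_{\boldsymbol{v}})\quad\text{with fiber}\quad\prod_e(B\cap v_eBv_e^{-1}).
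\end{equation}

\begin{prop}\label{prop_Z}
The variety $\mathcal{Z}$ is nonempty and irreducible if $E\geq2$. The same holds if $E=1$, $G$ is almost simple and some $Q_x$ is nonzero.
\end{prop}

\begin{proof}
Fix an arc $e$. Rotate $\gamma_{\boldsymbol{v}}$ cyclically so that it ends with the word for $v_e^{-1}$, and let $\gamma'$ be the remaining word. Then $C(\gamma_{\boldsymbol{v}})$ is the locus in $\Ch(\gamma')$ where the ends have position $v_e$. We have
\[
|\gamma'|=\ell+2\sum_{e'}|v_{e'}|-|v_e|,\qquad \dim(B\cap vBv^{-1})=\dim G-N-|v| .
\]
So \eqref{eq_bundle} and $\dim\Ch(\gamma')=N+|\gamma'|$ give
\begin{equation}\label{eq_estimate}
\dim\mathcal{Z}_{\boldsymbol{v}}\leq\delta-\sum_{e'\neq e}(N-|v_{e'}|).
\end{equation}
Equality holds exactly when the Demazure product of $\gamma'$ is $v_e$. In that case $C(\gamma_{\boldsymbol{v}})$ is dense in $\Ch(\gamma')$, and $\mathcal{Z}_{\boldsymbol{v}}$ is irreducible. This happens for $\boldsymbol{v}=(w_0,\dots,w_0)$, because $\gamma'$ then contains a word for $w_0$.

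Every component of $\mathcal{Z}$ has a dense subset in a stratum of dimension at least $\delta$. It remains to show that no other stratum has this dimension. If $E\geq2$, apply \eqref{eq_estimate} to two different arcs. If $E=1$, then $\gamma'$ consists of one $\beta_x$, a word for $v_e$, and the other $\beta_x$. Its Demazure product is $v_e$ only if all letters of the first word are left descents of $v_e$ and all letters of the last word are right descents. By Lemma \ref{lem_local}(3) this forces $v_e=w_0$.
\end{proof}

We refine the strata by Deodhar's decomposition \cite{Deo85}, which Mellit applied to character varieties in \cite{Mel19}. A \emph{closed walk} for $\gamma=(s_1,\dots,s_L)$ is a sequence $p=(p_0,\dots,p_L)$ in $W$, with $p_0=p_L=1$, in which each step is one of the following:
\begin{itemize}
\item an \emph{ascent}: $p_i=p_{i-1}s_i>p_{i-1}$;
\item a \emph{descent}: $p_i=p_{i-1}s_i<p_{i-1}$;
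\item a \emph{stay}: $p_i=p_{i-1}>p_{i-1}s_i$.
\end{itemize}
The variety $C(\gamma)$ is the disjoint union, over the closed walks, of the \emph{cells} $C_p=\{\pos(f_0,f_i)=p_i\text{ for all }i\}$. Given $f_0,\dots,f_{i-1}$, the flag $f_i$ ranges over an affine line at an ascent, one point at a descent, and an affine line minus a point at a stay. So $C_p$ is irreducible, and if $p$ has $a$ ascents, hence $a$ descents, then
\begin{equation}\label{eq_cell}
\dim C_p=N+L-a .
\end{equation}

\begin{prop}\label{prop_rational}
For every irreducible component $\mathcal{Z}'$ of $\mathcal{Z}$, the fields $\mathbb{C}(\mathcal{Z}')$ and $\mathbb{C}(\mathcal{Z}')^G$ are purely transcendental over $\mathbb{C}$.
\end{prop}

\begin{proof}
The preimage of some cell under \eqref{eq_bundle} is dense in $\mathcal{Z}'$. We claim that its function field is obtained from $\mathbb{C}(G/B)$ by successive extensions $K\subseteq K(t)$, with $t$ transcendental, such that $G$ preserves $K$ and $K[t]$. For the cell this holds because each ascent or stay gives an open subset of a $G$-equivariant $\mathbb{A}^1$-bundle. The generic fiber of \eqref{eq_bundle} is a split connected solvable group, on which $G$ acts semilinearly through left and right translations. These translations are triangular and affine in coordinates adapted to a series of normal subgroups with one-dimensional quotients. This proves the claim, and with it the first assertion.

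Miyata's lemma \cite{Miy71} says that, for any group of automorphisms of $K[t]$ preserving $K$, the invariants of $K(t)$ are generated over those of $K$ by one invariant polynomial. As $\mathbb{C}(G/B)^G=\mathbb{C}$, the second assertion follows.
\end{proof}

\subsection{Components of the Moduli Space}\label{subsect_conseq}

\begin{thm}\label{thm_rational}
Every component of $\MB(\bth)$ is unirational. If $\bth$ is regular, every component containing a stable point is rational.
\end{thm}

\begin{proof}
By \eqref{eq_sweep}, the open subset $\mathcal{Z}^{ss}\subseteq\mathcal{Z}$ of semistable points maps onto $\MB(\bth)$. If $\bth$ is regular, then $[\mathcal{R}_{\bth}/\Gamma]=[\mathcal{Z}/G]$. A component containing a stable point is generically a geometric quotient, so its function field is $\mathbb{C}(\mathcal{Z}')^G$ for a component $\mathcal{Z}'$ of $\mathcal{Z}$. Both assertions now follow from Proposition \ref{prop_rational}.
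\end{proof}

\begin{lem}\label{lem_irred_rep}
Let $G$ be almost simple. Under the hypotheses of Proposition \ref{prop_Z} there is an irreducible Stokes $G$-representation.
\end{lem}

\begin{proof}
Suppose that $E\geq2$. A general point of ${\rm Hom}(\pi_1(X_{\bD}),G)\cong G^E$ has image in no proper parabolic subgroup. Each local monodromy is a dominant map $G^E\to G$: it belongs to a free basis if $n\geq2$, and it is a product of commutators if $n=1$. By Lemma \ref{lem_local}(2) a general point lifts to $\mathcal{Z}$, and hence to $\mathcal{R}$.

Suppose that $E=1$ and $Q=Q_x\neq0$. The proper parabolic subgroups $P\supseteq T_Q$ fall into finitely many $H$-conjugacy classes. Suppose that $P$ meets $H(\partial)$. Then $P\cap H(\partial)$ is a coset of $P\cap H$. The pairs $(S,h)$ with all entries in one $H$-conjugate of $P$ therefore form a set of dimension at most
\[
\dim H+\sum_{j=1}^k\dim(P\cap\Sto_{d_j}).
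\]
This is less than $\dim H+\Irr(Q)$. Otherwise, conjugating by an element of $P\cap H(\partial)$, we would find all the Stokes groups in $P$, against Lemma \ref{lem_local}(3). So a general pair $(S,h)$ lies in no such $P$. By Lemma \ref{lem_local}(2), applied at both punctures, a general pair extends to a point of $\mathcal{R}$.
\end{proof}

\begin{thm}\label{thm_irreducible}
Suppose that $X_{\bD}\neq\mathbb{A}^1$. Then $\MB(\bth)$ is empty if and only if $X_{\bD}=\mathbb{G}_m$ and the components of $\theta_0$ and $-\theta_\infty$ in $G_{\rm t}$ are not $W$-conjugate. Otherwise it is irreducible of dimension
\[
(2g-2+n)\dim G+\ell+\dim Z(G)+\operatorname{rk}G_{\rm t}.
\]
If $G_{\rm t}=1$, the stable locus is dense, and $\MB(\bth)\to\MB(\boldsymbol{0})$ is surjective and generically finite.
\end{thm}

\begin{proof}
Let $\widetilde G\to G$ be the central isogeny from the product of $Z(G)^0$ and the almost simple factors. The irregular types and the weights lift. The induced map $\widetilde{\mathcal{R}}_{\bth}\to\mathcal{R}_{\bth}$ is finite. It is surjective, because a lift of a point satisfies the relation up to an element of the kernel, which can be absorbed in one $h_x$. Compatible subgroups and degrees correspond under this map. So the map of moduli spaces is finite and surjective. The moduli space for $\widetilde G$ is the product of those for its factors. We may thus assume that $G$ is a torus or almost simple. For a torus, all points are stable and $\MB(\bth)=G^E$.

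Let $G$ be almost simple with $G_{\rm t}=1$. By Proposition \ref{prop_Z} and \eqref{eq_sweep}, $\mathcal{R}_{\bth}$ is irreducible. Every point of $\mathcal{R}$ is conjugate into $\mathcal{R}^\flat$, so it carries filtrations of type $\bth$. An irreducible representation is stable for any filtrations. By Lemma \ref{lem_irred_rep} the stable locus is nonempty, and Theorem \ref{thm_moduli} gives $\dim\MB(\bth)=\delta-\dim G$. This also applies to $\bth=\boldsymbol{0}$. The image of $\MB(\bth)$ in $\MB(\boldsymbol{0})$ is closed and contains the dense set of irreducible representations. So the map is surjective, and it is generically finite since the dimensions agree.

Finally let $G=G_{\rm t}$ be almost simple. An object is an element $m\in G$ together with two filtrations $F_0,F_\infty$ fixed by $m$. Represent them by $\vartheta_0,\vartheta_\infty$ in a common maximal torus, and put $\lambda=\vartheta_0+\vartheta_\infty$. The group $P_G(\lambda)$ contains $P_G(\vartheta_0)\cap P_G(\vartheta_\infty)$, and hence $m$. Its real dominant character $(\lambda,\cdot)$ has degree $(\lambda,\lambda)$. So semistability forces $\lambda=0$, and then $\theta_0$ is conjugate to $-\theta_\infty$.

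Conversely, suppose that $\lambda=0$. With integral weights, $F_0$ and $F_\infty$ are highest weight lines in dual representations, and they pair nontrivially. This pairing is an invariant section, so the object is semistable. Therefore $\MB(\bth)=L\git L$ with $L=Z_G(\theta_0)$, which is irreducible of dimension $\operatorname{rk}G$.
\end{proof}

\section{The Affine Line}\label{sect_line}

In \S\ref{subsect_criterion} we decide when the moduli space on $\mathbb{A}^1$ is nonempty. In \S\ref{subsect_example} we construct disconnected examples. There is now a single puncture, and we use the action of $G$ to set $c=1$. A Stokes representation is then a pair $(S,h)$ with $S_1\cdots S_kh=1$, taken up to conjugation by $H$. Moreover $\mathcal{Z}=C(\beta)$ and $\delta=\ell$.

\subsection{Nonemptiness and Components}\label{subsect_criterion}
Write $\beta=(s_1,\dots,s_\ell)$, with the normalization $B_0=B$ of \S\ref{subsect_local}. For a closed walk $p$, put
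\[
V(p)=\operatorname{span}_{\mathbb{R}}\{p_i(\alpha_i^\vee)\mid\text{the $i$-th step is a stay}\}\subseteq\mathfrak{t}_{\mathbb{R}} .
\]
Let $T(p)\subseteq T$ be the corresponding subtorus.

\begin{lem}\label{lem_coset}
We have $(1-w)T\subseteq T(p)$, and $\kappa(C_p)$ is a coset of $T(p)/(1-w)T$ in $T_w$.
\end{lem}

\begin{proof}
The element $s_1\cdots s_ip_i^{-1}$ changes only at a stay, where it is multiplied by the reflection in $p_i(\alpha_i)$. So $w$ is a product of these reflections, which gives the inclusion.

Use the coordinates \eqref{eq_coord}, and define $\sigma_i\in N_G(T)$ by $y_i\in U\sigma_iU$. Then $y_i\in U\sigma_{i-1}u\dot s_iU$, where $u$ runs through $U_{\alpha_i}$ as $u_i$ does. At an ascent, $\sigma_{i-1}u\in U\sigma_{i-1}$. At a descent, $u=1$. In both cases $\sigma_i=\sigma_{i-1}\dot s_i$. At a stay we have $u\neq1$, and a computation in ${\rm SL}_2$ gives $u\dot s_i\in U_{-\alpha_i}\alpha_i^\vee(t)U_{\alpha_i}$, where $t$ takes every value in $\mathbb{C}^*$. Then $\sigma_i=\sigma_{i-1}\alpha_i^\vee(t)$. So $\sigma_\ell$ runs through a coset of $T(p)$ in $T$. By Lemma \ref{lem_local}(1), with $m=1$, we have $\kappa=[\sigma_\ell^{-1}]$.
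\end{proof}

\begin{thm}\label{thm_line}
The space $\MB(\mathbb{A}^1,G,Q,\theta)$ is nonempty if and only if $\theta\in V(p)$ for some closed walk $p$ for $\beta$. If $\theta$ is regular, its connected components are in bijection with the closed walks $p$ that have exactly $N$ ascents and satisfy $\theta\in V(p)$.
\end{thm}

\begin{proof}
\emph{Step 1. If $\theta\in V(p)$, then $C_p$ contains a semistable point.} Let $o$ be the order of $w$. For each character $\chi$ of $T_w$ consider the equation $\chi(\tau)^o\chi(\dot w^o)=1$. There are countably many of these. By Lemma \ref{lem_coset} we can choose a point of $C_p$ at which $\kappa$ satisfies none of the equations with $\chi$ nontrivial on $T(p)$. Represent it by $(S,h)$ with $h=\dot w\tau u$, and by the filtration $[\theta]$.

Let $P$ be compatible and let $\chi$ be a character of $P$. After conjugating by $B_H$ we may assume that $T\subseteq P$. The element $h$ normalizes the connected solvable group $P\cap B_H$. So $hu'$ normalizes $T$ for some unipotent $u'$ in this group, and necessarily $hu'=\dot w\tau$. The relation $S_1\cdots S_kh=1$ gives $\chi(h)=1$. Thus $\dot w\tau\in P$ and $\chi(\dot w\tau)=1$. It follows that $\chi|_T$ is $w$-invariant, and that $\chi(\tau)^o\chi(\dot w^o)=\chi((\dot w\tau)^o)=1$. Hence $\chi$ is trivial on $T(p)$, and $\deg(P,\chi)=\langle\theta,\chi\rangle=0$. The point is therefore semistable.

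\emph{Step 2. Every component of $\mathcal{R}^{ss}_\theta$ contains points $\rho_t\in\mathcal{R}^\flat$, for all small real $t$, with $\kappa(\rho_t)=\kappa(\rho_0)\exp(t\theta)$.} Put $P_\theta=P_H(\theta)$, with unipotent radical $U_\theta$. Take a point $(S,h,[\theta])$ of the component with closed orbit. Its stabilizer $K\subseteq P_\theta$ is reductive. After conjugating by $P_\theta$ we may assume that a maximal torus $A$ of $K$ lies in $T$. Put $M=Z_G(A)$. Then $(S,h)$ is a Stokes $M$-representation with irregular type $Q$. The torus $Z(M)^0$ contains $A$ and fixes the point, so it equals $A$. For a cocharacter $\lambda$ of $A$, semistability applied to $\pm\lambda$ gives $(\theta,\lambda)=0$. Hence $\exp(t\theta)\in[M,M]$.

The moment map for the group $M$ takes values in the submanifold $\mathcal{S}$ of pairs whose product lies in $[M,M]$. This submanifold has codimension $\dim A$, and it contains
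\[
\mathcal{N}_t=\{1\}\times\big(h\exp(t\theta)(U_\theta\cap M)\big)^{-1}
\]
for every $t$. Apply Lemma \ref{lem_trans} to $M$ and $\mathcal{N}_0$. Here $c=\dim(K\cap M)=\dim A$. So the moment map, viewed as a map to $\mathcal{S}$, is transverse to $\mathcal{N}_0$ at our point. For small $t$ it therefore meets $\mathcal{N}_t$ at a nearby point. With the filtration $[\theta]$, these points are semistable for $G$ and lie in the given component. Finally, conjugate all of them by one element of $P_\theta$ that moves $h$ into $\dot wB_H$. As $P_\theta$ normalizes $\exp(t\theta)U_\theta$, we obtain the points $\rho_t$.

\emph{Step 3.} There are finitely many cells, so two points $\rho_t,\rho_{t'}$ with $t\neq t'$ lie over the same cell $C_p$. By Lemma \ref{lem_coset}, $\exp((t-t')\theta)\in T(p)$. Since $\theta$ is real, $\theta\in V(p)$. With Step 1 this proves the first assertion.

Now let $\theta$ be regular. Then $\mathcal{Z}^{ss}$ is smooth of pure dimension $\ell$, and its components correspond to those of $\MB(\theta)$. By \eqref{eq_cell} they are in bijection with the cells that have $N$ ascents and meet $\mathcal{Z}^{ss}$. If $\theta\in V(p)$, the cell $C_p$ meets $\mathcal{Z}^{ss}$ by Step 1. Conversely, suppose that $C_p\cap\mathcal{Z}^{ss}$ is dense in a component. Then $\kappa$ maps this whole component into the closed set $\kappa(C_p)$, and Step 2 gives $\theta\in V(p)$.
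\end{proof}

\begin{exmp}
Let $G={\rm SL}_2$ and let $Q$ have a pole of order $\ell/2>0$. Then $\beta$ consists of $\ell$ equal letters. For $\ell=1$ there is no closed walk. For $\ell\geq2$ exactly one closed walk has a single ascent, and it has $\ell-2$ stays. So $\MB(\theta)$ is nonempty exactly when $\ell\geq3$, or $\ell=2$ and $\theta=0$, and it is then irreducible. The Airy and Eguchi--Hanson examples of \cite[\S4]{HS24} have $\ell=3$ and $\ell=6$.
\end{exmp}

\subsection{Disconnected Wild Character Varieties}\label{subsect_example}
Let $t=1/z$ be the coordinate on $\mathbb{A}^1$, and fix $r\geq1$. For $1\leq j\leq r$ and $\epsilon=\pm1$, put
\[
\Theta_{j,\epsilon}=\Big\{\sigma\big(\tfrac23t^{3/2}+jt^{1/2}\big)+ct^{1/4}\ \Big|\ \sigma=\pm1,\ c^2=4\sigma\epsilon\Big\}.
\]
This is a Galois orbit with four elements, and $-\Theta_{j,\epsilon}=\Theta_{j,-\epsilon}$. For $\varepsilon\in\{\pm1\}^r$, put $\Theta_\varepsilon=\{t\}\cup\bigcup_j\Theta_{j,\varepsilon_j}$. The set $\Theta_\varepsilon\sqcup-\Theta_\varepsilon$ has $8r+2$ elements and is independent of $\varepsilon$. Let $Q$ be an irregular type for $G={\rm SO}_{8r+2}(\mathbb{C})$ with these eigenvalues in the standard representation. Then $H=T$.

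\begin{thm}\label{thm_example}
The wild character variety $\MB(\mathbb{A}^1,{\rm SO}_{8r+2}(\mathbb{C}),Q,0)$ has at least $2^r$ connected components.
\end{thm}

We first produce connections of rank $4r+1$.

\begin{lem}\label{lem_operator}
For each $\varepsilon$ there is a connection on $\mathbb{A}^1$ whose exponential factors at infinity are the $e^q$, $q\in\Theta_\varepsilon$, each with multiplicity one, and whose formal monodromy has determinant $e^{2\pi i\sqrt2}$ on each block $\Theta_{j,\varepsilon_j}$.
\end{lem}

\begin{proof}
Let $\partial=d/dt$ and $\mathsf{A}=\partial^2-t$. Put $\mathsf{P}=\prod_{j}(\mathsf{A}-j)$ and $\mathsf{P}_j=\prod_{j'\neq j}(\mathsf{A}-j')$. The operator
\[
\mathsf{D}=\mathsf{P}^2(\partial-1)-\sum_{j=1}^r\mathsf{P}_j^2\big(\varepsilon_j+\sqrt2(\mathsf{A}-j)\big)
\]
is monic of order $4r+1$ with polynomial coefficients, so it defines a connection on $\mathbb{A}^1$. For a given $q$ put $e_s=e^qt^s$. We write $O(e_s)$ for a finite combination of the $e_{s-a/4}$, $a\in\mathbb{Z}_{\geq0}$, with coefficients polynomial in $s$.

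Let $q=\frac23t^{3/2}+jt^{1/2}+ct^{1/4}$ with $c^2=4\varepsilon_j$. Differentiation gives
\begin{align*}
(\mathsf{A}-j)e_s&=\tfrac c2e_{s-1/4}+(2s+\tfrac12)e_{s-1/2}+O(e_{s-1}),\\
(\partial-1)e_s&=e_{s+1/2}+O(e_s),
\end{align*}
and therefore
\[
(\mathsf{A}-j)^2(\partial-1)e_s=\varepsilon_je_s+\tfrac c2(4s+\tfrac52)e_{s-1/4}+O(e_{s-1/2}).
\]
The summands of $\mathsf{D}$ with index $j'\neq j$ are divisible by $(\mathsf{A}-j)^2$, so they send $e_s$ to $O(e_{s-1/2})$. Hence
\[
\mathsf{D}e_s=\frac c2\prod_{j'\neq j}(j-j')^2\cdot\big(4s+\tfrac52-\sqrt2\big)e_{s-1/4}+O(e_{s-1/2}).
\]
The leading coefficient vanishes only for $4s=\sqrt2-\frac52$. For this $s$ we can solve recursively for a formal solution $e^qt^s(1+\cdots)$, with a power series in $t^{-1/4}$. Its four transforms under monodromy have the exponential factors given by $\Theta_{j,\varepsilon_j}$. On their span the formal monodromy has determinant $-e^{8\pi is}=e^{2\pi i\sqrt2}$.

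For $q=t$ we have $\mathsf{A}e_s=-e_{s+1}+O(e_s)$ and $(\partial-1)e_s=se_{s-1}$. So $\mathsf{D}e_s=(s+r\sqrt2)e_{s+2r-1}+O(e_{s+2r-2})$, which gives one more formal solution. We have found $4r+1$ independent solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_example}]
Let $V_\varepsilon^\pm\subseteq\mathbb{C}^{8r+2}$ be the sum of the eigenlines of $Q$ with eigenvalue in $\pm\Theta_\varepsilon$. These are complementary isotropic subspaces, and their common stabilizer is a Levi subgroup $M_\varepsilon\cong{\rm GL}_{4r+1}$ containing $T$. For $M=G$ or $M=M_\varepsilon$, let $\mathcal{R}(M)$ be the variety of Stokes $M$-representations $(S,h)$ with irregular type $Q$. By Lemma \ref{lem_trans} it is smooth of pure dimension
\[
\Irr_M(Q)+\dim T-\dim M,
\]
where $\Irr_M$ is the sum of the levels of the roots of $M$. The variety $\mathcal{R}(M_\varepsilon)$ is closed in $\mathcal{R}(G)$. It contains the Stokes data $\rho_\varepsilon$ of the connection in Lemma \ref{lem_operator}.

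The roots of $G$ outside $M_\varepsilon$ take the values $\pm(q+q')$ on $Q$, for unordered pairs $q\neq q'$ in $\Theta_\varepsilon$. Their levels are as follows.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
pairs & number & level\\
\hline
one member is $t$ & $4r$ & $3/2$\\
equal signs $\sigma$ & $2r(2r-1)$ & $3/2$\\
opposite signs, different $j$ & $4r(r-1)$ & $1/2$\\
opposite signs, equal $j$ & $4r$ & $1/4$\\
\hline
\end{tabular}
\end{center}
The levels add up to $8r^2+2r$, which is also the number of pairs. Hence
\[
\Irr_G(Q)-\Irr_{M_\varepsilon}(Q)=\dim G-\dim M_\varepsilon .
\]
So $\mathcal{R}(M_\varepsilon)$ has the same dimension as the smooth variety $\mathcal{R}(G)$, and it is a union of connected components of $\mathcal{R}(G)$.

Suppose that $\rho_\varepsilon\in\mathcal{R}(M_{\varepsilon'})$ with $\varepsilon'\neq\varepsilon$. Then all entries of $\rho_\varepsilon$ preserve $V_\varepsilon^+\cap V_{\varepsilon'}^-$, which is the sum of the blocks $\Theta_{j,\varepsilon_j}$ with $\varepsilon_j\neq\varepsilon_j'$. The $S_j$ are unipotent and $S_1\cdots S_kh=1$, so $h$ has determinant $1$ on this subspace. This is impossible, since $e^{2\pi i\sqrt2}$ is not a root of unity. So the $2^r$ points $\rho_\varepsilon$ lie in different components of $\mathcal{R}(G)$. As $T$ is connected, their images lie in different components of $\mathcal{R}(G)\git T$.
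\end{proof}

\section{Betti Spaces in the Wild Nonabelian Hodge Correspondence}\label{sect_nahc}

In the nonabelian Hodge correspondence one also fixes the Levi factors of the formal monodromies up to conjugation; see \cite[\S5.1]{HS24}. For regular weights the Levi factor of $P_x$ is $T$. The resulting spaces are then the fibers of the map
\[
\kappa:\MB(\bth)\longrightarrow\bT:=\prod_xT_{w_x}
\]
induced by the local maps of \S\ref{subsect_local}. The theorem below makes no genericity assumption on the point of $\bT$.

\begin{thm}\label{thm_fibers}
Let $G$ be semisimple and simply connected, let $\bth$ be regular, and let $2g-2+n\geq1$. If $2g-2+n=1$, assume that $G$ has no factor ${\rm SL}_2$. Then $\kappa$ is flat and surjective. Each scheme-theoretic fiber is irreducible and normal, of dimension $(2g-2+n)\dim G+\ell-\dim\bT$.
\end{thm}

\begin{proof}
Let $\mathcal{F}$ be a fiber of $\kappa$ in the semistable part of $\mathcal{R}^\flat$, and put $\Gamma'=G\times\prod B_{H_x}$. We use Lemma \ref{lem_trans} with $A_x=(1-w_x)T\cdot(U\cap H_x)$, for which $\mathfrak{a}_x^\perp\subseteq\Lie B_{H_x}$. It shows that every component of $\mathcal{F}$ has dimension at least
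\[
\delta'=\delta+\sum_x\dim B_{H_x}-\dim\bT,
\]
and that $\mathcal{F}$ is smooth of this dimension wherever the stabilizer in $\Gamma'$ is finite.

At any other point, the identity component of the stabilizer is a torus of dimension $s\geq1$, by \eqref{eq_Sigma}. Conjugate it by $\Gamma'$ into $T\times\prod_xT$, and let $M$ be the centralizer in $G$ of its first projection. Each $c_x$ lies in a coset $\dot v_xM$ with $v_x\in W$, and the point becomes a Stokes $M$-representation with irregular types $v_x^{-1}Q_x$. The torus $Z(M)^0$ fixes it, so $\dim Z(M)=s$. There are finitely many possibilities for $M$ and the $v_x$. Apply Lemma \ref{lem_trans} to $M$, where $c\leq s$, and then take the $\Gamma'$-saturation. We find that these points form a set of dimension at most
\[
\delta'-(E-1)\dim(G/M)+s .
\]
We have $\dim(G/M)\geq2s$, and $\dim(G/M)\geq2s+2$ if $G$ has no factor ${\rm SL}_2$. So this dimension is at most $\delta'-3$.

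The semistable part of $\mathcal{R}^\flat$ is smooth, and we have shown that its fibers over $\bT$ have the expected dimension. So it is flat over $\bT$, and its fibers are local complete intersections that are smooth in codimension two. In particular they are normal. Invariants of a reductive group form a direct summand and commute with base change. Hence $\MB(\bth)$ is flat over $\bT$ with normal fibers, whose dimension is given by Theorem \ref{thm_irreducible}.

We next show that each fiber of $\mathcal{Z}\to\bT$ is nonempty and irreducible. We count points with the Frobenius formula, as is done in the tame case in \cite{KNP22}. For $\tau\in T^{\bD}$, let $\mathcal{Z}_\tau$ be the variety of solutions of
\[
\prod_i[a_i,b_i]\prod_xc_x^{-1}y_x\tau_xu_xc_x=1,
\]
where $a_i,b_i,c_x\in G$, $u_x\in U$, and $y_x$ is the product \eqref{eq_coord} for $\beta_x$, whose factors are also unknowns. By Lemma \ref{lem_local}(1), $\mathcal{Z}_\tau$ maps onto the fiber over $[\tau]$. Using the split form of $G$, these varieties form a family over $T^{\bD}_{\mathbb{Z}}$. All components of all its fibers have dimension at least $\delta+nN$. For $\tau\in T(\mathbb{F}_q)^{\bD}$ we have
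\[
\#\mathcal{Z}_\tau(\mathbb{F}_q)=\#G(\mathbb{F}_q)^{E}\,q^{\ell+nN}\sum_\chi\chi(1)^{1-E}\prod_x\operatorname{av}\chi(y_x\tau_xu_x).
\]
Here $\chi$ runs over the irreducible characters of $G(\mathbb{F}_q)$, and $\operatorname{av}$ is the average over $u_x$ and the factors of $y_x$.

Averaging over $u_x$ projects a representation onto its $U(\mathbb{F}_q)$-invariants. These have dimension at most $\#W$, since an irreducible representation with such invariants embeds in a principal series. So each average has absolute value at most $\#W$. For an almost simple simply connected group with Coxeter number $\mathsf{h}$, Liebeck--Shalev \cite[Theorem 1.1]{LS05} proved that $\sum_\chi\chi(1)^{-a}\to1$ as $q\to\infty$, provided that $a>2/\mathsf{h}$. Our hypothesis allows $a=E-1$ for every factor of $G$. Thus
\[
\#\mathcal{Z}_\tau(\mathbb{F}_q)=q^{\delta+nN}(1+o(1)).
\]
By the Lang--Weil estimate, the fiber over each closed point of $T^{\bD}_{\mathbb{Z}}$ is nonempty and geometrically irreducible. This property is constructible on the base, so it holds for all complex $\tau$.

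It follows that each fiber of $\MB(\bth)\to\bT$ is irreducible or empty. Finally, $\MB(\bth)\to\MB(\boldsymbol{0})\times\bT$ is proper. Its image is closed and contains the image of $\mathcal{Z}^{ss}$, which is dense in $\mathcal{Z}$ by Proposition \ref{prop_Z} and Theorem \ref{thm_irreducible}. So it contains the image of $\mathcal{Z}$, and no fiber is empty.
\end{proof}

\end{document}
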